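\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\nH}{\nabla_H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\wO}{\widetilde\Omega}
\newcommand{\ns}[1]{|#1|_\eps}
\newcommand{\nd}[1]{\|#1\|_\eps}

\begin{document}

\title{Global Regularity for the Three-Dimensional Boussinesq Equations in Thin Basins with Lateral Walls and Topography-Adapted Thermal Diffusion}
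\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the non-hydrostatic Boussinesq equations in a basin of aspect ratio $\eps$, with the anisotropic viscosity that leads to the primitive equations. The basin has no-slip lateral walls and a no-slip bottom of arbitrary smooth positive depth. Heat diffuses only along the terrain-following layers. We prove that initial velocities of any prescribed size in $H^1$ generate unique global strong solutions once $\eps$ is small, with bounds uniform in $\eps$ and in time. The result includes the anisotropic Navier--Stokes equations, for which such large-data theorems were known only in flat, horizontally periodic domains. The walls create a boundary layer that rules out uniform $H^2$ estimates. We replace these by a uniform gain of half a derivative for the Stokes operator and an estimate for the derivative across the layers. The solutions converge to those of the primitive equations with topography-adapted diffusion at the rate $\eps^{1/2}$, which cannot be improved in general.
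\end{abstract}

\section{Introduction}
\label{sec:intro}

Large-scale ocean models replace the vertical momentum equation by hydrostatic balance. The resulting primitive equations arise formally from the Boussinesq equations when the ratio of depth to width tends to zero; see \cite{Ped,LTW}. They are globally well posed for large data. It is therefore natural to ask whether the three-dimensional equations from which they are derived inherit this regularity in a thin basin. We answer this question for basins with walls and topography.

Let $M\subset\R^2$ be a bounded connected domain with smooth boundary and outward normal $\nu$, and let $h\in C^\infty(\overline M)$ be positive. Consider a basin of depth $\eps h$, $0<\eps\le1$, with horizontal viscosity $1$ and vertical viscosity $\eps^2$. After stretching the vertical coordinate and the vertical velocity, the equations become
\begin{align}
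\partial_tv+(u\cdot\nabla)v-\Delta v+f_0k\times v+\nH p&=f,\label{eq:v}\\
\eps^2\bigl(\partial_tw+u\cdot\nabla w-\Delta w\bigr)+\partial_zp+T&=0,\label{eq:w}\\
\nH\cdot v+\partial_zw&=0,\label{eq:div}\\
\partial_tT+u\cdot\nabla T-\nabla\cdot(K_h\nabla T)&=0\label{eq:T}
\end{align}
in $\Omega:=\{(x,z):x\in M,\ -h(x)<z<0\}$. Here $u=(v,w)$ is the velocity, $T$ the temperature, $p$ the pressure, $f$ a horizontal force, and $f_0$ the Coriolis parameter. The symbol $\nH$ stands for the gradient in $x=(x_1,x_2)$. On the top $\Gamma_t$, the bottom $\Gamma_b$ and the lateral wall $\Gamma_s$ we impose
\begin{equation}
u=0\ \text{ on }\Gamma_b\cup\Gamma_s,\qquad w=0,\ \partial_zv=0\ \text{ on }\Gamma_t,\qquad T=0\ \text{ on }\Gamma_s,
\label{eq:bc}
\end{equation}
and we prescribe $(u,T)|_{t=0}=(u_0,T_0)$. The choice $T_0=0$ gives the anisotropic Navier--Stokes equations. Setting $\eps=0$, and dropping the condition on $w$ at the wall, gives the primitive equations.

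The thermal operator is the topography-adapted one of Wang and Ziane \cite{WZ}:
\[
K_h=\begin{pmatrix}I&\alpha\\ \alpha^{\mathsf T}&|\alpha|^2\end{pmatrix},\qquad \alpha=\frac zh\nH h .
\]
It acts along the layers $z/h=\mathrm{const}$ and requires no condition on $T$ at the top or bottom. Following \cite{WZ}, put $Q=M\times(-1,0)$, $\Phi(x,\sigma)=(x,h(x)\sigma)$, and
\[
\theta=T\circ\Phi,\qquad q=h\,v\circ\Phi,\qquad m=(w-\alpha\cdot v)\circ\Phi .
\]
Then $m=0$ at $\sigma=-1,0$, and \eqref{eq:div}--\eqref{eq:T} take the form
\begin{equation}
\nH\cdot q+\partial_\sigma m=0,\qquad
h\partial_t\theta+q\cdot\nH\theta+m\partial_\sigma\theta-\nH\cdot(h\nH\theta)=0 .
\label{eq:flat}
\end{equation}
On $Q$, horizontal derivatives are always taken at fixed $\sigma$.

We write $\|\cdot\|_p$ for the norm of $L^p$ and $(\cdot,\cdot)$ for the inner product of $L^2$. In the mixed spaces $L^p_xL^r_z$ the vertical norm is taken first. Constants $C$ depend only on $M$, $h$ and $f_0$, unless a subscript indicates otherwise. In particular, they do not depend on $\eps$. Define
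\begin{align*}
\cV&:=\{u\in H^1(\Omega)^3:\nabla\cdot u=0,\ u=0\text{ on }\Gamma_b\cup\Gamma_s,\ w=0\text{ on }\Gamma_t\},\\
V&:=\Bigl\{v\in H^1(\Omega)^2:v=0\text{ on }\Gamma_b\cup\Gamma_s,\ \nH\cdot\int_{-h}^0v\,dz=0\Bigr\},\\
\cV_H&:=L^2((-1,0);H^1_0(M)),
\end{align*}
and let $\cH$ be the closure of $\cV$ in $L^2$. For $v\in V$ put $w(v):=\int_z^0\nH\cdot v\,d\xi$. Every $u\in\cV$ has the form $(v,w(v))$ with $v\in V$. For a field $\psi=(\psi_H,\psi_3)$ we set
\[
\hat\psi:=(\psi_H,\eps\psi_3),\qquad \ns\psi:=\|\hat\psi\|_2,\qquad \nd\psi:=\|\nabla\hat\psi\|_2,
\]
and we use the forms
\[
(u,\psi)_\eps:=(\hat u,\hat\psi),\qquad a(u,\psi):=(\nabla\hat u,\nabla\hat\psi),\qquad
b(u,u',\psi):=\bigl((u\cdot\nabla)\hat u',\hat\psi\bigr).
\]
Note that $b(u,\psi,\psi)=0$ on $\cV$. The Stokes operator $A=A_\eps$ is the positive self-adjoint operator in $(\cH,\ns\cdot)$ associated with $a$. It has compact resolvent, and $\ns u\le C\nd u\le C\ns{Au}$. Forces are measured by
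\[
\|f\|_*^2:=\sup_{t\ge0}\int_t^{t+1}\|f(s)\|_2^2\,ds .
\]

Global strong solutions of the primitive equations were obtained by Cao and Titi \cite{CT}. Kukavica and Ziane \cite{KZ} treated no-slip walls and a no-slip, varying bottom. Cao, Li and Titi \cite{CLT} removed the vertical thermal diffusion in the periodic case. Wang and Ziane \cite{WZ} did so in bounded basins, with the operator $K_h$ above. These works concern $\eps=0$.

The passage to $\eps=0$ was studied by Besson and Laydi \cite{BL} for stationary flows, and by Az\'erad and Guill\'en \cite{AG} for the evolution problem. The latter work allows general basins. It proves weak convergence of weak solutions and gives neither regularity nor a rate. On the torus, Li and Titi \cite{LT} proved strong convergence with rate $\eps$. They also showed that, for $v_0\in H^2$ and small $\eps$, the scaled Navier--Stokes equations have a global strong solution. Furukawa et al.\ \cite{F6} extended these results to maximal regularity spaces, and Pu and Zhou \cite{PZ} treated the periodic Boussinesq system. Furukawa, Giga and Kashiwabara \cite{FGK} allowed no-slip conditions on the two faces of the flat layer $\mathbb T^2\times(-1,1)$. Other scalings of the vertical viscosity are considered, again on the torus, in \cite{LTY,F6b}. The thin-domain theory of Raugel and Sell \cite{RS} concerns isotropic viscosity, for which the limit flow is two-dimensional.

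To our knowledge, global regularity for large data was not known in the presence of either lateral walls or topography. The strong solutions in \cite{LT,F6,FGK} are built from second-order estimates that are uniform in $\eps$. At a wall such estimates are false. Indeed, $w$ vanishes on $\Gamma_s$ for every $\eps>0$, while the hydrostatic vertical velocity in general does not. Hence $v$ cannot remain bounded in $L^2_tH^2$; see Remark~\ref{rem:layer}. In addition, the wall meets the bottom along an edge.

Our main result is Theorem~\ref{thm:bous}. It states that \eqref{eq:v}--\eqref{eq:bc} has a unique global strong solution for $\eps\le\eps_0$, where $\eps_0$ depends only on the basin, on $f_0$, and on a bound for
\[
\|\nabla v_0\|_2+\eps\|\nabla w_0\|_2+\|T_0\|_2+\|f\|_* .
\]
There is no restriction on the slope of the bottom or on the angle at the edge. The Navier--Stokes case is Theorem~\ref{thm:ns}. Only $\eps w_0$ has to be bounded in $H^1$, whereas the $L^2$-based results quoted above require this of $w_0$ itself. Theorem~\ref{thm:limit} then derives the model of \cite{WZ} as the limit $\eps\to0$. The number $\eps_0$ comes from a compactness argument and is not explicit.

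The starting point is the observation of \cite{WZ} that, in the variables \eqref{eq:flat}, one may differentiate across the layers without any condition at the top or bottom. Their thermal energy identity also turns buoyancy into a force in $L^2_tL^2_x$. We carry the first idea over to the non-hydrostatic velocity. A change of variables that maps vertical lines to vertical lines preserves incompressibility, and it never mixes $w$ into $v$. Difference quotients along such maps are therefore controlled uniformly in $\eps$, and the pressure does not appear. We use two families of maps. The first pushes the flow away from the boundary and yields half a derivative; this adapts the one-sided translation method of Savar\'e \cite{Sav}. The second slides the layers vertically and yields a weighted vertical derivative, a conormal derivative in the sense used by Masmoudi and Rousset \cite{MR}. As in \cite{GMR}, the vertical derivative is estimated before the full gradient. The two estimates give a lifespan that depends only on the $H^1$ norm of the data. We then compare with the hydrostatic solution, by the energy method of \cite{LT} with a corrector at the wall, and restart the solution at times when its norm is controlled.

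Section~\ref{sec:velocity} proves global regularity for the forced velocity equation. Section~\ref{sec:bous} adds the temperature, and Section~\ref{sec:limit} treats the hydrostatic limit. Appendix~\ref{app:tools} contains the inequalities and the hydrostatic existence theorem that we use. The comparison estimate is proved in Appendix~\ref{app:aux}.

\section{Construction and Global Regularity of the Velocity}
\label{sec:velocity}

In this section $T=0$ and the force $f$ is prescribed. We first prove a Stokes estimate and construct local solutions. We next estimate the derivative across the layers and deduce a lifespan that does not depend on $\eps$. Comparison with the primitive equations then makes the solution global.

\begin{definition}[Strong solution]\label{def:strong}
Let $u_0\in\cV$ and $\|f\|_*<\infty$. A strong solution on $[0,t_0]$ is a field
\[
u\in C([0,t_0];\cV)\cap L^2(0,t_0;D(A)),\qquad \partial_tu\in L^2(0,t_0;\cH),
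\]
such that $u(0)=u_0$ and, for almost every $t$ and all $\psi\in\cV$,
\begin{equation}
(\partial_tu,\psi)_\eps+a(u,\psi)+b(u,u,\psi)=(F,\psi_H),\qquad F:=f-f_0k\times v .
\label{eq:weak}
\end{equation}
We call $F$ the total force. The solution is global if it is a strong solution on every bounded interval.
\end{definition}

Throughout, $\rho:=1-z^2/h^2$.

\begin{theorem}\label{thm:ns}
For every $R\ge1$ there are $\eps_0>0$ and $K<\infty$ with the following property. If $0<\eps\le\eps_0$, $u_0\in\cV$, $\nd{u_0}\le R$ and $\|f\|_*\le R$, then there is a unique global strong solution, and
\begin{equation}
\sup_{t\ge0}\left[\nd{u(t)}^2+\int_t^{t+1}\Bigl(\ns{Au}^2+\ns{\partial_tu}^2+\|\rho\,\partial_z\hat u\|_{H^1}^2\Bigr)ds\right]\le K^2 .
\label{eq:main}
\end{equation}
\end{theorem}

\subsection{The Stokes operator and local solutions}

Extend $v$ and $f$ evenly, and $w$ oddly, to the Lipschitz domain
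\[
\wO:=\{(x,z):x\in M,\ |z|<h(x)\}.
\]
This identifies $\cV$ with the symmetric part of the space of all divergence-free fields in $H^1_0(\wO)^3$. Test fields of the opposite parity contribute zero to each term of \eqref{eq:weak}. Thus \eqref{eq:weak} holds on $\wO$ for all divergence-free $\psi\in H_0^1(\wO)^3$, and $D(A)$ is mapped into the domain of the Stokes operator of $\wO$. Until the end of Subsection~\ref{sub:life} we work on $\wO$, and $\cV,\cH,A$ denote the corresponding objects without symmetry. Norms of symmetric fields change only by a factor $\sqrt2$. Fields are extended by zero outside $\wO$.

For a smooth diffeomorphism $\Theta$, the Piola transform
\[
\cP_\Theta u:=\det(D\Theta)\,(D\Theta)^{-1}(u\circ\Theta)
\]
maps divergence-free fields to divergence-free fields. We use only maps whose horizontal component is independent of $z$. The matrix $\det(D\Theta)(D\Theta)^{-1}$ is then block lower triangular, so that
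\begin{equation}
\widehat{\cP_\Theta u}=P\,(\hat u\circ\Theta),
\label{eq:piola}
\end{equation}
where $P$ is this matrix with its lower left block multiplied by $\eps$. No negative power of $\eps$ occurs in \eqref{eq:piola}.

\begin{lemma}[Half a derivative]\label{lem:half}
For all $u\in D(A)$ and $y\in\R^3$,
\[
\|\nabla\hat u(\cdot+y)-\nabla\hat u\|_{L^2(\R^3)}^2\le C|y|\,\nd u\,\ns{Au}.
\]
\end{lemma}

\begin{proof}
Extend $h$ to a Lipschitz function on $\R^2$. Choose $X\in C_c^\infty(\R^2)^2$ with $X\cdot\nu\ge2$ on $\partial M$, and choose $\kappa$ with
\[
\kappa\min_{\overline M}h\ge1+\operatorname{Lip}(h)(1+\|X\|_\infty).
\]
For $\xi\in\R^3$ with $|\xi|\le1$ and for $0<s\le s_0$, set
\[
\Theta_{s,\xi}(x,z):=\bigl(x+sX(x),\,(1+s\kappa)z\bigr)+s\xi .
\]
If $s_0$ is small, this is a diffeomorphism of $\R^3$ that maps $\R^3\setminus\wO$ into itself. Indeed, the condition $x\notin M$ is preserved because $X+\xi_H$ points strictly outward. If $x\in M$ and $|z|\ge h(x)$, then $|z|$ grows by at least $s(\kappa\min h-1)$, which dominates the change in $h$.

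Consequently $u':=\cP_{\Theta_{s,\xi}}u$ belongs to $\cV$. We have $\|P-I\|_{C^1}+\|D\Theta_{s,\xi}-I\|_\infty\le Cs$, and points near $\wO$ are moved by at most $Cs$. Therefore
\[
\|\nabla\hat u'-(\nabla\hat u)\circ\Theta_{s,\xi}\|_2+\ns{u'-u}\le Cs\nd u,\qquad \nd{u'}^2\le(1+Cs)\nd u^2 .
\]
Expanding the square, we obtain
\[
\nd{u'-u}^2=\nd{u'}^2-\nd u^2-2(Au,u'-u)_\eps\le Cs\nd u\ns{Au}.
\]
Hence $\|(\nabla\hat u)\circ\Theta_{s,\xi}-\nabla\hat u\|_2^2\le Cs\nd u\ns{Au}$. Apply this with $\xi$ and with $0$, subtract, and change variables by $\Theta_{s,0}$. Since $\Theta_{s,\xi}=\Theta_{s,0}+s\xi$, the assertion follows for $|y|\le s_0$. For $|y|>s_0$ it follows from $\nd u\le C\ns{Au}$.
\end{proof}

Lemmas~\ref{lem:half} and~\ref{lem:nik} give
\begin{equation}
\bigl\|\,|g|\,|\nabla\hat u|\,\bigr\|_2^2\le C\|\nabla g\|_2^2\,\nd u\ns{Au},\qquad g\in H^1_0,\quad u\in D(A).
\label{eq:prod}
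\end{equation}

\begin{lemma}[Local solutions for fixed $\eps$]\label{lem:local}
Let $u_0\in\cV$ and $\|f\|_*<\infty$. There is a unique strong solution on a maximal interval $[0,\mathcal T^*)$, and $\nd{u(t)}$ is unbounded if $\mathcal T^*<\infty$. On this interval,
\begin{gather}
\ns{u(t)}^2+\int_t^{\min\{t+1,\mathcal T^*\}}\bigl(\nd u^2+\|F\|_2^2\bigr)ds\le C\bigl(\ns{u_0}^2+\|f\|_*^2\bigr),\label{eq:energy}\\
\frac d{dt}\nd u^2+\ns{Au}^2+\ns{\partial_tu}^2\le2\|(u\cdot\nabla)\hat u\|_2^2+2\|F\|_2^2 .\label{eq:H1}
\end{gather}
Two strong solutions with forces $f_1,f_2$ satisfy
\begin{equation}
\frac d{dt}\nd{u_1-u_2}^2\le C_\eps\bigl(1+\nd{u_1}^4+\nd{u_2}\ns{Au_2}\bigr)\nd{u_1-u_2}^2+C\|f_1-f_2\|_2^2 .
\label{eq:stab}
\end{equation}
\end{lemma}

\begin{proof}
Testing with $u$ gives $\frac d{dt}\ns u^2+\nd u^2\le C\|f\|_2^2$, and \eqref{eq:energy} follows from the Poincar\'e inequality. Squaring the bound $\ns{\partial_tu+Au}\le\|(u\cdot\nabla)\hat u\|_2+\|F\|_2$ gives \eqref{eq:H1}. By \eqref{eq:prod},
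\begin{equation}
\|(u'\cdot\nabla)\hat u\|_2^2\le C\eps^{-2}\nd{u'}^2\nd u\ns{Au}.
\label{eq:bil}
\end{equation}
The Galerkin approximations built on the eigenfunctions of $A$ also satisfy \eqref{eq:energy} and \eqref{eq:H1}. Hence they satisfy
\[
\frac d{dt}\nd u^2+\tfrac12\ns{Au}^2+\ns{\partial_tu}^2\le C_\eps\nd u^6+2\|F\|_2^2 .
\]
The usual compactness argument \cite{CF} yields a strong solution, on an interval that depends only on $\eps$, $\nd{u_0}$ and $\|f\|_*$. This gives the continuation criterion. Finally, the nonlinear term in the equation for $d=u_1-u_2$ is $(u_1\cdot\nabla)\hat d+(d\cdot\nabla)\hat u_2$. Testing with $Ad$ and using \eqref{eq:bil} proves \eqref{eq:stab}, and hence uniqueness. In particular, symmetric data give a symmetric solution.
\end{proof}

\subsection{The derivative across the layers}

Write $\sigma=z/h$, so that $\rho=1-\sigma^2$. For a parameter $0<\delta\le1$ define
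\[
\varphi(\sigma):=\frac{\rho}{\rho+\delta},\qquad \zeta:=h\,\varphi(z/h),\qquad Z:=\zeta\,\partial_z .
\]
In terrain-following coordinates $Z=\varphi\,\partial_\sigma$. Since $\rho=\delta\varphi+(\rho+\delta)\varphi^2$ and $(\rho+\delta)^2\ge4\rho\delta$,
\begin{equation}
\frac\rho2\le\varphi\le1,\qquad|\varphi'|\le\frac1{2\rho},\qquad\rho\le\delta\varphi+2\varphi^2 .
\label{eq:phi}
\end{equation}
Hardy's inequality in $z$ and the identity $\partial_zw=-\nH\cdot v$ give
\begin{equation}
\|v/\rho\|_2+\|w/\rho\|_2\le C\|\nabla v\|_2,\qquad u\in\cV .
\label{eq:hardy}
\end{equation}

Let $\Theta_s$ be the flow of $Z$. It maps $\wO$ onto itself and layers onto layers. The operators $\cP_s:=\cP_{\Theta_s}$ form a strongly continuous group on $\cH$ and on $\cV$. By \eqref{eq:piola}, their norms with respect to $\ns\cdot$ and $\nd\cdot$ are at most $1+C_\delta|s|$ for $|s|\le1$. For $u\in\cV$ the map $s\mapsto\cP_su$ is $C^1$ in $\cH$, with derivative $\cP_s\cL u$, where
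\begin{equation}
\cL u=\bigl(\partial_z(\zeta v),\,-\nH\cdot(\zeta v)\bigr),\qquad
\widehat{\cL u}=Z\hat u+Hv,\qquad Hv:=(v\,\partial_z\zeta,\,-\eps\,v\cdot\nH\zeta).
\label{eq:L}
\end{equation}
Here $\|H\|_{C^1}\le C_\delta$, and $|H|\le C/\rho$ by \eqref{eq:phi}. Thus \eqref{eq:hardy} gives
\begin{equation}
\|Hv\|_2+\ns{\cL u}\le C\nd u,\qquad \ns{\cP_su-u}\le C|s|\,\nd u\quad\text{for }|s|\le s_0(\delta).
\label{eq:Lbound}
\end{equation}
The constants in \eqref{eq:Lbound} do not depend on $\delta$.

\begin{proposition}\label{prop:Z}
Let $u$ be a strong solution on $[0,t]$, where $t\le1$. Suppose that, for some $K\ge1$,
\[
\sup_{[0,t]}\nd u^2+\int_0^t\ns{\partial_tu}^2\le K^2 .
\]
Then $Z\hat u\in L^2(0,t;H^1)$ and
\begin{equation}
\sup_{[0,t]}\|Z\hat u\|_2^2+\int_0^t\|Z\hat u\|_{H^1}^2\le C\Bigl(\nd{u_0}^2+\int_0^t\|F\|_2^2\Bigr)+C_\delta K^6t^{1/2},
\label{eq:Z}
\end{equation}
where $C$ is independent of $\delta$.
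\end{proposition}

\begin{proof}
\textbf{Step 1. The difference quotient.}
Put $u^s=\cP_su$ and $J_s=\det D\Theta_s$. By \eqref{eq:piola}, $\hat u\circ\Theta_s=N_s\hat u^s$, where $N_s$ is the inverse of the matrix $P$. For small $s>0$,
\[
\|N_s-I\|_{C^1}+\|J_s-1\|_\infty+\|D\Theta_s-I\|_\infty\le C_\delta s .
\]
Test \eqref{eq:weak} with $\cP_{-s}\psi$ and change variables by $\Theta_s$. This gives
\begin{equation}
(\partial_tu^s,\psi)_{\eps,s}+a_s(u^s,\psi)+b_s(u^s,u^s,\psi)=\bigl(F,(\cP_{-s}\psi)_H\bigr),
\label{eq:us}
\end{equation}
where
\begin{align*}
(u,\psi)_{\eps,s}&=\int J_s\,N_s\hat u\cdot N_s\hat\psi,\\
a_s(u,\psi)&=\int J_s\,\bigl[D(N_s\hat u)(D\Theta_s)^{-1}\bigr]:\bigl[D(N_s\hat\psi)(D\Theta_s)^{-1}\bigr],\\
b_s(u,u',\psi)&=\int(u\cdot\nabla)(N_s\hat u')\cdot N_s\hat\psi .
\end{align*}
The first two forms differ from their values at $s=0$ by at most $C_\delta s\ns u\ns\psi$ and $C_\delta s\nd u\nd\psi$, respectively. Moreover, $|(b_s-b)(u,u,\psi)|\le C_\delta s\,I(u,\psi)$, where
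\[
I(u,\psi):=\int\bigl(|v||\nabla\hat u|+|w||\partial_z\hat u|+|u||\hat u|\bigr)|\hat\psi| .
\]
Set $\phi_s=(u^s-u)/s$. Subtract \eqref{eq:weak} from \eqref{eq:us}, divide by $s$, and take $\psi=\phi_s$. Using $b(u^s,\phi_s,\phi_s)=0$, and using \eqref{eq:Lbound} for the force, we find
\begin{equation}
\begin{split}
\frac12\frac d{dt}\ns{\phi_s}^2+\nd{\phi_s}^2\le{}&|b(\phi_s,u,\phi_s)|+C\|F\|_2\nd{\phi_s}\\
&+C_\delta\bigl(\ns{\partial_tu}\ns{\phi_s}+\nd u\nd{\phi_s}+I(u^s,\phi_s)\bigr).
\end{split}
\label{eq:dq}
\end{equation}

\textbf{Step 2. Passage to the limit for fixed $\eps$.}
By \eqref{eq:Lbound}, $\ns{\phi_s}\le CK$. The Sobolev inequality gives
\[
|b(\phi_s,u,\phi_s)|\le C_\eps K\ns{\phi_s}^{1/2}\nd{\phi_s}^{3/2},\qquad I(u^s,\phi_s)\le C_\eps K^2\nd{\phi_s}.
\]
Hence \eqref{eq:dq} bounds $\phi_s$ in $L^2(0,t;\cV)$ as $s\to0$. At each time $\phi_s\to\phi:=\cL u$ in $\cH$, so $\phi\in L^2(0,t;\cV)$. It follows that $\phi_s=s^{-1}\int_0^s\cP_r\phi\,dr$ converges to $\phi$ strongly in $L^2(0,t;\cV)$. Also $u^s\to u$ in $C([0,t];\cV)$. Therefore the time-integrated form of \eqref{eq:dq} holds with $\phi$ and $u$ in place of $\phi_s$ and $u^s$.

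\textbf{Step 3. The uniform estimate.}
By \eqref{eq:L}, $\phi_3=-\zeta\,\nH\cdot v-v\cdot\nH\zeta$. Together with $\zeta\ge\frac12\rho\min h$, this gives
\[
|\phi_3\,\partial_z\hat u|\le C|\nabla v||Z\hat u|+C_\delta|v||\nabla\hat u|,\qquad
|w||\partial_z\hat u|\le C|w/\rho||Z\hat u| .
\]
In addition, $|Z\hat u|\le|\hat\phi|+C_\delta|\hat u|$. Hence \eqref{eq:hardy} and H\"older's inequality yield
\[
|b(\phi,u,\phi)|+I(u,\phi)\le C_\delta\nd u\bigl(\|\hat\phi\|_4+\|\hat u\|_4\bigr)\|\hat\phi\|_4 .
\]
Now $\|\hat u\|_4\le CK$, and $\|\hat\phi\|_4\le C\ns\phi^{1/4}\nd\phi^{3/4}\le CK^{1/4}\nd\phi^{3/4}$. By Young's inequality, the right-hand side of \eqref{eq:dq} at $s=0$ is at most
\[
\tfrac12\nd\phi^2+C\|F\|_2^2+C_\delta\bigl(K^6+K\ns{\partial_tu}\bigr).
\]
Since $\ns{\phi(0)}\le C\nd{u_0}$, the quantity $\sup\ns\phi^2+\int_0^t\nd\phi^2$ is bounded by the right-hand side of \eqref{eq:Z}. To return to $Z\hat u=\hat\phi-Hv$, observe that on $[0,t]$
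\[
\|Hv\|_2\le\|Hv_0\|_2+C_\delta\|v-v_0\|_2\le C\nd{u_0}+C_\delta Kt^{1/2},\qquad \|Hv\|_{H^1}\le C_\delta K .
\]
This proves \eqref{eq:Z}.
\end{proof}

\subsection{A lifespan independent of the aspect ratio}
\label{sub:life}

\begin{lemma}[The nonlinear term]\label{lem:nl}
If $u\in D(A)$ and $Z\hat u\in H^1$, then
\[
\|(u\cdot\nabla)\hat u\|_2^2\le C\nd u\ns{Au}\bigl(\nd u^2+\Gamma\bigr),\qquad
\Gamma:=\bigl(\delta\nd u+\|Z\hat u\|_2\bigr)\|Z\hat u\|_{H^1},
\]
where $C$ is independent of $\delta$.
\end{lemma}

\begin{proof}
The term $(v\cdot\nH)\hat u$ is covered by \eqref{eq:prod}. For the vertical term, set
\[
G(x):=\|\nabla\hat u(x,\cdot)\|_{L^2_z},\qquad g:=\partial_\sigma(\hat u\circ\Phi),\qquad
\Xi(x):=\int_{-1}^1(\delta\varphi+2\varphi^2)|g|^2\,d\sigma .
\]
Integrating $\partial_zw=-\nH\cdot v$ from the nearer of the faces $z=\pm h$ gives $|w|^2\le C\rho\,G^2$. By \eqref{eq:phi},
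\[
\|w\,\partial_z\hat u\|_2^2\le C\int_MG^2\,\Xi\,dx .
\]
The function $\varphi g=(Z\hat u)\circ\Phi$ belongs to $H^1$, and $\varphi$ does not depend on $x$. Thus
\[
\nH\Xi=2\int_{-1}^1(\delta g+2\varphi g)\cdot\nH(\varphi g)\,d\sigma ,
\]
as one sees by first integrating over compact subintervals of $(-1,1)$. Consequently $\|\Xi\|_{W^{1,1}(M)}\le C\Gamma$. Lemma~\ref{lem:half} and the triangle inequality in $L^2_z$ give
\[
\|G(\cdot+y)-G\|_{L^2(\R^2)}^2\le C|y|\nd u\ns{Au},\qquad y\in\R^2 .
\]
Extend $\Xi$ to $W^{1,1}(\R^2)$ and apply Lemma~\ref{lem:nik} with $n=2$.
\end{proof}

\begin{proposition}[Uniform lifespan]\label{prop:life}
For every $R\ge1$ there are $t_*(R)\in(0,1]$ and $K_*(R)\ge R$, independent of $\eps\in(0,1]$, such that $\nd{u_0}\le R$ and $\|f\|_*\le R$ imply $\mathcal T^*>t_*$ and
\[
\sup_{[0,t_*]}\nd u^2+\int_0^{t_*}\Bigl(\ns{Au}^2+\ns{\partial_tu}^2+\|\rho\,\partial_z\hat u\|_{H^1}^2\Bigr)\le K_*^2 .
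\]
\end{proposition}

\begin{proof}
Let $K\ge R$ be a number to be fixed below. Set $\delta=R/K$, and choose $t_*\le1$ so that $K^4t_*\le1$ and $C_\delta K^6t_*^{1/2}\le1$, with $C_\delta$ from \eqref{eq:Z}. The function
\[
E(t):=\sup_{[0,t]}\nd u^2+\int_0^t\bigl(\ns{Au}^2+\ns{\partial_tu}^2\bigr)
\]
is continuous on $[0,\mathcal T^*)$. Suppose that $t\le t_*$, $t<\mathcal T^*$ and $E(t)\le K^2$. By \eqref{eq:energy} and Proposition~\ref{prop:Z},
\begin{equation}
\sup_{[0,t]}\|Z\hat u\|_2^2+\int_0^t\|Z\hat u\|_{H^1}^2\le CR^2 .
\label{eq:ZR}
\end{equation}
Since $\delta\nd u\le R$, it follows that
\[
\int_0^t\bigl(\nd u^4+\Gamma^2\bigr)\le CR^4,
\]
with $C$ independent of $K$. Lemma~\ref{lem:nl}, \eqref{eq:H1} and Young's inequality give
\[
\frac d{dt}\nd u^2+\tfrac12\ns{Au}^2+\ns{\partial_tu}^2\le C\bigl(\nd u^4+\Gamma^2\bigr)\nd u^2+2\|F\|_2^2 .
\]
By Gronwall's inequality, $E(t)\le C_1R^2\exp(C_1R^4)$, where $C_1\ge1$ is independent of $K$ and $\eps$.

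Now fix $K^2=2C_1R^2\exp(C_1R^4)$. We have shown that $E(t)\le K^2$ implies $E(t)\le K^2/2$ for $t\le t_*$. By continuity and Lemma~\ref{lem:local}, $\mathcal T^*>t_*$ and $E(t_*)\le K^2$. The last term in the assertion is bounded by \eqref{eq:ZR}, because $\rho\,\partial_z=h^{-1}(\rho+\delta)Z$.
\end{proof}

\subsection{Global continuation}

We return to the domain $\Omega$.

\begin{proposition}\label{prop:two}
For every $R\ge1$ there are $\eps_1>0$ and $K_1<\infty$ such that $\eps\le\eps_1$, $\nd{u_0}\le R$ and $\|f\|_*\le R$ imply $\mathcal T^*>2$ and $\sup_{[0,2]}\nd u\le K_1$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:local} there are $\eps_n\to0$ and solutions $u^n$, with data bounded by $R$, such that $\|u^n\|_{\eps_n}$ exceeds $n$ before time $\min\{2,\mathcal T_n^*\}$. Extend the total forces $F^n$ by zero beyond $\mathcal T^*_n$. By \eqref{eq:energy} we may assume that
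\[
F^n\rightharpoonup F^0\ \text{ in }L^2(0,2;L^2),\qquad v^n(0)\to v_0\ \text{ in }L^2,\qquad v_0\in V .
\]
Let $v$ be the hydrostatic solution on $[0,2]$ with data $(v_0,F^0)$, given by Theorem~\ref{thm:KZ}. Put
\[
L:=\max\Bigl\{R,\ 1+\sup_{[0,2]}\|\nabla v\|_2\Bigr\},\qquad t_*:=t_*(L),\qquad K_*:=K_*(L).
\]
For large $n$, let $t_n<2$ be the first time at which $\|u^n\|_{\eps_n}=2K_*$.

Proposition~\ref{prop:life}, applied with radius $2K_*$ on finitely many intervals, bounds $\partial_tv^n$ in $L^2(0,t_n;L^2)$. If we freeze $v^n$ after time $t_n$, the resulting sequence is precompact in $C([0,2];L^2)$ by the Arzel\`a--Ascoli theorem. Let $u^a_n$ be the approximation of $v$ given by Lemma~\ref{lem:corr} with $\eps=\eps_n$, and set $e^n=u^n-u^a_n$. The horizontal part of $u^a_n$ converges to $v$ in $C([0,2];L^2)$. Weak convergence is uniform on compact sets of test functions, so
\[
\sup_{t\le t_n}\Bigl|\int_0^t(F^n-F^0,e^n_H)\,ds\Bigr|\longrightarrow0 .
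\]
Proposition~\ref{prop:comp} and Gronwall's inequality now give $\int_0^{t_n}\|e^n\|_{\eps_n}^2\to0$. By Lemma~\ref{lem:corr},
\[
\|u^n\|_{\eps_n}\le\|\nabla v\|_2+C\eps_n^{1/2}\|v\|_{H^2}+\|e^n\|_{\eps_n}.
\]
Hence, for large $n$, the set of times $t\le t_n$ with $\|u^n(t)\|_{\eps_n}>L$ has measure less than $t_*$. There is therefore a time $t'\in[0,t_n]$ with $t_n-t'\le t_*$ and $\|u^n(t')\|_{\eps_n}\le L$; if $t_n\le t_*$, take $t'=0$. Proposition~\ref{prop:life}, started at $t'$, gives $\|u^n(t_n)\|_{\eps_n}\le K_*$. This contradicts the definition of $t_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ns}}]
By \eqref{eq:energy} there is $C_2\ge1$ such that every interval $[t-1,t]\subset[0,\mathcal T^*)$ contains a time $t'$ with $\nd{u(t')}\le C_2R$. Take $\eps_0$ and $K_1$ from Proposition~\ref{prop:two} with radius $C_2R$. That proposition, started at time $0$, gives the solution on $[0,2]$. Started at $t'$, it extends the solution from $[0,t]$ to $[0,t+1]$. By induction, $\mathcal T^*=\infty$ and $\nd u\le K_1$ for all time. Proposition~\ref{prop:life}, with radius $\max\{K_1,R\}$, then gives \eqref{eq:main}. Uniqueness is part of Lemma~\ref{lem:local}.
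\end{proof}

\section{Extension to the Boussinesq System}
\label{sec:bous}

We now couple the velocity to the temperature. The thermal energy identity suffices to apply Theorem~\ref{thm:ns}. Uniqueness requires a vertical derivative of $\theta$. The velocity has second derivatives only with a weight at the bottom, and so we propagate a weighted derivative of $\theta$.

\subsection{Formulation}

Write $(\theta,\chi)_h=\int_Qh\theta\chi$, with norm $\|\cdot\|_{2,h}$. Set
\[
Z_0:=(1+\sigma)\partial_\sigma,\qquad W:=\{\theta\in\cV_H:Z_0\theta\in\cV_H\},\qquad
\|\theta\|_W:=\|\nH\theta\|_2+\|\nH Z_0\theta\|_2 .
\]
For $v\in V$ let $\bar q:=(1+\sigma)^{-1}\int_{-1}^\sigma q\,d\xi$, so that $m=-(1+\sigma)\nH\cdot\bar q$. Define
\[
c(v,\theta,\chi):=\int_Q\bigl[(q\cdot\nH\theta)\chi+\bar q\cdot\nH(\chi\,Z_0\theta)\bigr].
\]
If $\theta,\partial_\sigma\theta,\chi\in\cV_H$, a horizontal integration by parts shows that
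\begin{equation}
c(v,\theta,\chi)=\int_Q(q\cdot\nH\theta+m\partial_\sigma\theta)\chi .
\label{eq:c}
\end{equation}
Since $|\bar q|\le\sup_\sigma|q|$, Lemma~\ref{lem:aniso} gives the first of the relations
\begin{equation}
|c(v,\theta,\chi)|\le C\|v\|_{H^1}\|\theta\|_W\|\nH\chi\|_2,\qquad c(v,\theta,\theta)=0\qquad(\theta\in W,\ \chi\in\cV_H).
\label{eq:cb}
\end{equation}
The second follows from \eqref{eq:flat} and \eqref{eq:c} when $\partial_\sigma\theta\in\cV_H$. Such functions are dense in $W$, because $\theta(x,\lambda\sigma)\to\theta$ in $W$ as $\lambda\uparrow1$.

As in \cite{WZ}, we absorb $\int_0^zT\,d\xi$ into the pressure. Buoyancy then becomes the horizontal force
\begin{equation}
\cB\theta:=\nH\int_0^zT\,d\xi,\qquad \|\cB\theta\|_2\le C\|\nH\theta\|_2\quad(\theta\in\cV_H).
\label{eq:B}
\end{equation}
The bound holds because the primitive of $T$ equals $h\int_0^\sigma\theta\,d\xi$ on $Q$.

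\begin{definition}\label{def:bous}
A pair $(u,T)$ is a strong solution of \eqref{eq:v}--\eqref{eq:bc} on $[0,t_0]$ if $u$ satisfies Definition~\ref{def:strong} with force $f+\cB\theta$, if
\[
\theta\in C([0,t_0];L^2)\cap L^2(0,t_0;W),\qquad\partial_t\theta\in L^2(0,t_0;\cV_H'),\qquad\theta(0)=T_0\circ\Phi,
\]
and if, for almost every $t$ and all $\chi\in\cV_H$,
\begin{equation}
\langle\partial_t\theta,\chi\rangle_h+(\nH\theta,\nH\chi)_h+c(v,\theta,\chi)=0 .
\label{eq:Tweak}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:bous}
For every $R\ge1$ there are $\eps_0>0$ and $K<\infty$ with the following property. Let $0<\eps\le\eps_0$, $u_0\in\cV$, $T_0\in L^\infty(\Omega)$ and $(z+h)\partial_zT_0\in L^2(\Omega)$. Assume that
\[
\nd{u_0}+\|T_0\|_2+\|f\|_*\le R .
\]
Then \eqref{eq:v}--\eqref{eq:bc} has a unique global strong solution. The velocity satisfies \eqref{eq:main}. The temperature satisfies $\|T(t)\|_\infty\le\|T_0\|_\infty$, and $(z+h)\partial_zT\in L^\infty(0,t_0;L^2)$ for every $t_0>0$. On bounded time intervals, the solution depends continuously on the data in the norm of $\cV\times L^2$.
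\end{theorem}

\subsection{The temperature equation and the coupled problem}

\begin{lemma}[The linear temperature equation]\label{lem:temp}
Let $u$ satisfy \eqref{eq:main}, and let $\theta_0\in L^\infty(Q)$ with $Z_0\theta_0\in L^2(Q)$. Then \eqref{eq:Tweak} has a unique solution with $\theta(0)=\theta_0$ in the class of Definition~\ref{def:bous}. It satisfies $\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$ and
\begin{gather}
\|\theta(t)\|_{2,h}^2+2\int_0^t\|\nH\theta\|_{2,h}^2=\|\theta_0\|_{2,h}^2,\label{eq:Ten}\\
\sup_{[0,t_0]}\|Z_0\theta\|_2^2+\int_0^{t_0}\|\theta\|_W^2\le C_{K,t_0}\bigl(\|\theta_0\|_\infty^2+\|Z_0\theta_0\|_2^2\bigr).\label{eq:TZ}
\end{gather}
\end{lemma}

\begin{proof}
Uniqueness and \eqref{eq:Ten} follow from \eqref{eq:cb} by taking $\chi=\theta$.

For existence, add the term $\mu h\partial_\sigma^2\theta$, $\mu>0$, to the right-hand side of the temperature equation in \eqref{eq:flat}, with Neumann conditions at $\sigma=-1,0$. Approximate $\theta_0$ by replacing $\sigma$ with $\lambda\sigma$, $\frac12\le\lambda<1$, and then cutting off and mollifying in $x$. This gives data $\theta_0^\mu\in H^1(Q)$, vanishing on the wall, with
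\[
\theta_0^\mu\to\theta_0\ \text{ in }L^2,\qquad\|\theta_0^\mu\|_\infty\le\|\theta_0\|_\infty,\qquad\|Z_0\theta_0^\mu\|_2\le2\|Z_0\theta_0\|_2 .
\]
The regularized operator is diagonal in the basis used in \cite{WZ}, which consists of products of horizontal Dirichlet eigenfunctions and vertical cosines. Its domain is contained in $H^2(Q)$. The drift $U=(q,m)$ lies in $L^\infty_tH^1\subset L^\infty_tL^6$. The Galerkin method therefore gives a solution $\theta\in L^2_tH^2\cap H^1_tL^2$. Testing with truncations of $\theta$ gives the maximum principle. Testing with $\theta$ gives
\begin{equation}
\int_0^{t_0}\bigl(\|\nH\theta\|_{2,h}^2+\mu\|\partial_\sigma\theta\|_{2,h}^2\bigr)\le C\|\theta_0\|_\infty^2 .
\label{eq:mu}
\end{equation}

Put $y=Z_0\theta$ and test with $-\partial_\sigma((1+\sigma)y)$. Since $Z_0$ commutes with the horizontal diffusion, the time derivative and the horizontal diffusion contribute
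\[
\frac12\frac d{dt}\|y\|_{2,h}^2+\|\nH y\|_{2,h}^2 .
\]
The added term contributes
\[
\mu\int_Qh\,\partial_\sigma^2\theta\,\bigl[(1+\sigma)^2\partial_\sigma^2\theta+2(1+\sigma)\partial_\sigma\theta\bigr]\ge-\mu\|\partial_\sigma\theta\|_{2,h}^2 .
\]
In the transport term we may integrate by parts in $\sigma$, because $U\cdot\nabla\theta\in W^{1,3/2}$ and $y\in H^1$ vanishes at $\sigma=-1,0$. We have
\[
Z_0(U\cdot\nabla\theta)=U\cdot\nabla y+Z_0q\cdot\nH\theta+y\,\nH\cdot(\bar q-q).
\]
The first term is orthogonal to $y$. In the other two we integrate by parts horizontally and use the maximum principle and Lemma~\ref{lem:aniso}:
\begin{align*}
\Bigl|\int_Q(Z_0q\cdot\nH\theta)\,y\Bigr|&=\Bigl|\int_Q\theta\,\nH\cdot(y\,Z_0q)\Bigr|\le C\|\theta_0\|_\infty\|Z_0q\|_{H^1}\|\nH y\|_2,\\
\Bigl|\int_Qy^2\,\nH\cdot(\bar q-q)\Bigr|&\le C\|q\|_{L^4_xL^\infty_\sigma}\|y\|_{L^4_xL^2_\sigma}\|\nH y\|_2\le C\|q\|_{H^1}\|y\|_2^{1/2}\|\nH y\|_2^{3/2}.
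\end{align*}
Therefore
\[
\frac d{dt}\|y\|_{2,h}^2+\|\nH y\|_{2,h}^2\le C\|q\|_{H^1}^4\|y\|_{2,h}^2+C\|\theta_0\|_\infty^2\|Z_0q\|_{H^1}^2+2\mu\|\partial_\sigma\theta\|_{2,h}^2 .
\]
On $Q$ the functions $1+\sigma$ and $\rho$ differ by a smooth positive factor. Hence \eqref{eq:main} bounds $q$ in $L^\infty_tH^1$ and $Z_0q$ in $L^2(0,t_0;H^1)$. Gronwall's inequality and \eqref{eq:mu} give \eqref{eq:TZ} uniformly in $\mu$.

Let $\mu\to0$ along a weakly convergent subsequence. The equation is linear, and the added term tends to zero against smooth test functions by \eqref{eq:mu}. The limit satisfies \eqref{eq:Tweak}, with $\partial_t\theta\in L^2(0,t_0;\cV_H')$ by \eqref{eq:cb}. The bounds pass to the limit.
\end{proof}

\begin{proposition}[Uniqueness and continuous dependence]\label{prop:uniq}
Let $(u_i,T_i)$, $i=1,2$, be strong solutions on $[0,t_0]$ with the same $\eps$ and $f$. Then
\[
\sup_{[0,t_0]}\bigl(\nd{u_1-u_2}^2+\|T_1-T_2\|_2^2\bigr)\le C'\bigl(\nd{u_1(0)-u_2(0)}^2+\|T_1(0)-T_2(0)\|_2^2\bigr),
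\]
where $C'$ depends only on $\eps$, $t_0$, $\sup\nd{u_1}$, and the norms of the second solution in Definition~\ref{def:bous}.
\end{proposition}

\begin{proof}
Put $\vartheta=\theta_1-\theta_2$. By \eqref{eq:cb},
\begin{equation}
\frac12\frac d{dt}\|\vartheta\|_{2,h}^2+\|\nH\vartheta\|_{2,h}^2=-c(v_1-v_2,\theta_2,\vartheta),
\label{eq:Tdiff}
\end{equation}
and hence
\[
\frac d{dt}\|\vartheta\|_{2,h}^2+\|\nH\vartheta\|_{2,h}^2\le C\|\theta_2\|_W^2\nd{u_1-u_2}^2 .
\]
By \eqref{eq:B}, the last term of \eqref{eq:stab} is at most $C\|\nH\vartheta\|_{2,h}^2$. Add a large multiple of the preceding inequality to \eqref{eq:stab} and apply Gronwall's inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bous}}]
By \eqref{eq:B} and \eqref{eq:Ten}, every solution given by Lemma~\ref{lem:temp} satisfies
\[
\|\cB\theta\|_{L^2(0,\infty;L^2)}\le C_0\|T_0\|_2,
\]
with $C_0$ independent of the velocity. Let $\mathcal K$ be the closed ball of radius $C_0R$ in $L^2(0,\infty;L^2(\Omega)^2)$. With the weak topology it is compact and metrizable. Take $\eps_0$ and $K$ from Theorem~\ref{thm:ns} with radius $(1+C_0)R$, and fix $\eps\le\eps_0$.

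For $g\in\mathcal K$, let $u$ be the global solution with force $f+g$, and let $\theta$ be the corresponding solution from Lemma~\ref{lem:temp}. The map $g\mapsto\cB\theta$ sends $\mathcal K$ into itself. We show that it is weakly continuous.

Let $g_n\rightharpoonup g$. By \eqref{eq:main} and the Aubin--Lions lemma \cite{Sim}, a subsequence of $u_n$ converges strongly in $L^2(0,t_0;\cV)$ for every $t_0$. The limit is a strong solution with force $f+g$, so it equals $u$. By \eqref{eq:TZ}, a further subsequence of $\theta_n$ converges weakly in $L^2(0,t_0;W)$ for every $t_0$. The bound \eqref{eq:cb} permits passage to the limit in \eqref{eq:Tweak}, and uniqueness identifies the limit with $\theta$. Thus $\cB\theta_n\rightharpoonup\cB\theta$ along the whole sequence.

The Schauder--Tychonoff theorem provides a fixed point, which is a global strong solution. The stated bounds come from Theorem~\ref{thm:ns} and Lemma~\ref{lem:temp}. Uniqueness and continuous dependence follow from Proposition~\ref{prop:uniq}.
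\end{proof}

\section{The Hydrostatic Limit}
\label{sec:limit}

In this section $f=0$. Let $v_0\in V$, and let $T_0\in H^1(\Omega)$ vanish on $\Gamma_s$. By \cite[Theorem~4.3(i)]{WZ}, the primitive equations with the thermal equation \eqref{eq:T} have a unique global solution $(v,T)$ such that, on bounded time intervals,
\begin{equation}
\begin{gathered}
v\in L^\infty_tV\cap L^2_tH^2,\qquad\partial_tv\in L^2_tL^2,\\
\theta\in L^\infty_tH^1,\qquad\nH\theta\in L^2_tH^1,\qquad\partial_t\theta\in L^2_tL^2 .
\end{gathered}
\label{eq:WZ}
\end{equation}
The velocity solves \eqref{eq:pe} below with $F^0=\cB\theta-f_0k\times v$. We write $w=w(v)$.

\begin{theorem}\label{thm:limit}
Let $v_0,T_0$ be as above, with $T_0\in L^\infty$. Suppose that $u_0^\eps\in\cV$ satisfies
\begin{equation}
\nd{u_0^\eps}\le R,\qquad\|v_0^\eps-v_0\|_2\le R\eps^{1/2}.
\label{eq:data}
\end{equation}
For small $\eps$, let $(u^\eps,T^\eps)$ be the global solution with data $(u_0^\eps,T_0)$, and fix $t_0>0$.

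\smallskip\noindent\textup{(i)} There is $C'$, independent of $\eps$, such that
\begin{multline*}
\sup_{[0,t_0]}\bigl(\|v^\eps-v\|_2^2+\|T^\eps-T\|_2^2\bigr)\\
+\int_0^{t_0}\bigl(\|\nabla(v^\eps-v)\|_2^2+\eps^2\|\nabla w^\eps\|_2^2+\|\nH(\theta^\eps-\theta)\|_2^2\bigr)\le C'\eps .
\end{multline*}

\noindent\textup{(ii)} If $w$ does not vanish identically on $\Gamma_s\times(0,t_0)$, there is $c'>0$, independent of $\eps$, such that
\[
\int_0^{t_0}\|\nabla(v^\eps-v)\|_2^2\ge c'\eps .
\]
\end{theorem}

\begin{remark}
Every $v_0\in V$ admits data satisfying \eqref{eq:data} for some $R$. If $(v_0,w(v_0))\in\cV$, the data can be taken independent of $\eps$. In general, with $v_0^\flat$ and $\chi_\eps$ as in the proof of Lemma~\ref{lem:corr}, take
\[
v_0^\eps=v_0^\flat+h^{-1}j_\eps*\bigl(h\chi_\eps(v_0-v_0^\flat)\bigr),
\]
where $j_\eps$ is a horizontal mollifier of radius $\eps/2$ acting at fixed $\sigma$. The second term has zero vertical integral and vanishes on the bottom and near the wall. Standard mollifier estimates give $\nd{u_0^\eps}+\eps^{-1}\|v_0^\eps-v_0\|_2\le C\|v_0\|_{H^1}$.
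\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:limit}}]
(i) Let $e=u^\eps-u^a$ as in Proposition~\ref{prop:comp}, and let $\vartheta=\theta^\eps-\theta$. The total forces differ by $\cB\vartheta-f_0k\times(v^\eps-v)$. By \eqref{eq:B} and Lemma~\ref{lem:corr},
\[
2(F^\eps-F^0,e_H)\le\tfrac12\|\nH\vartheta\|_{2,h}^2+C\ns e^2+C\eps^2\|v\|_{H^1}^2 .
\]
By \eqref{eq:WZ}, we have $\theta\in L^2_tW$ and $\partial_\sigma\theta\in L^2_t\cV_H$. Thus \eqref{eq:Tdiff} holds with right-hand side $-c(v^\eps-v,\theta,\vartheta)$, and we may use \eqref{eq:c}. Lemma~\ref{lem:aniso} gives, for any $\eta>0$,
\begin{align*}
|c(v^\eps-v,\theta,\vartheta)|&\le C\|v^\eps-v\|_{H^1}\bigl(\|\nH\theta\|_2+\|\partial_\sigma\theta\|_{L^4_xL^2_\sigma}\bigr)\|\vartheta\|_{L^4_xL^2_\sigma}\\
&\le\tfrac12\|\nH\vartheta\|_{2,h}^2+\eta\|v^\eps-v\|_{H^1}^2+C_\eta\|\theta\|_{H^1}^2\|\nH\theta\|_{H^1}^2\|\vartheta\|_{2,h}^2 .
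\end{align*}
Moreover, Lemma~\ref{lem:corr} gives
\begin{equation}
\|v^\eps-v\|_{H^1}^2+\eps^2\|\nabla w^\eps\|_2^2\le C\nd e^2+C\eps\|v\|_{H^2}^2 .
\label{eq:back}
\end{equation}
Choose $\eta$ small and add the temperature inequality to \eqref{eq:comp}. The result is
\[
\frac d{dt}\bigl(\ns e^2+\|\vartheta\|_{2,h}^2\bigr)+\tfrac12\bigl(\nd e^2+\|\nH\vartheta\|_{2,h}^2\bigr)\le\Lambda_1\bigl(\ns e^2+\|\vartheta\|_{2,h}^2+\eps\bigr),
\]
where $\Lambda_1\in L^1(0,t_0)$ depends only on the limit solution. Since $\ns{e(0)}^2\le C'\eps$ and $\vartheta(0)=0$, Gronwall's inequality, \eqref{eq:back} and \eqref{eq:corr} prove (i).

(ii) By (i), the norm of $w^\eps-w$ in $L^2(0,t_0;H^1)$ is at most $C'\eps^{-1/2}$. Since $w^\eps=0$ on $\Gamma_s$, the trace inequality gives
\[
\int_0^{t_0}\|w\|_{L^2(\Gamma_s)}^2\le C\int_0^{t_0}\|w^\eps-w\|_2\|w^\eps-w\|_{H^1}
\le C'\eps^{-1/2}\Bigl(\int_0^{t_0}\|\nabla(v^\eps-v)\|_2^2\Bigr)^{1/2}.
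\]
The left-hand side is positive and independent of $\eps$.
\end{proof}

\begin{remark}\label{rem:layer}
The hypothesis of (ii) does occur. Take $h\equiv1$, $T_0=0$ and $v_0=\gamma(z)\xi(x)$. Here $\gamma\in C_c^\infty(-1,0)$ is nonzero with zero mean, and $\xi$ is a smooth field with $\xi=0$ and $\nH\cdot\xi=1$ on $\partial M$. Then $w(v_0)=\int_z^0\gamma$ on $\Gamma_s$. By the persistence theorem \cite[Theorem~4.3(ii)]{WZ}, $v\in L^\infty_tH^2\cap C_tH^1$. The trace of $w$ is therefore continuous in time and nonzero near $t=0$.

Whenever this trace is nonzero, $v^\eps$ is unbounded in $L^2(0,t_0;H^2)$. Otherwise $w^\eps$ would be bounded in $L^2(0,t_0;H^1_0)$, and its limit would vanish on $\Gamma_s$. Thus neither the rate $\eps$ nor the uniform $H^2$ bounds of the periodic theory survive at a wall.
\end{remark}

\appendix
\section{Analytic Tools}
\label{app:tools}

\begin{lemma}\label{lem:aniso}
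The following inequalities hold on $\Omega$. The first two also hold on $Q$, with $\sigma$ in place of $z$.
\begin{enumerate}
\item[\textup{(i)}] $\|g\|_{L^4_xL^2_z}^2\le C\|g\|_2\|g\|_{H^1}$. For $g\in\cV_H$, the norm $\|g\|_{H^1}$ may be replaced by $\|\nH g\|_2$.
\item[\textup{(ii)}] $\|g\|_{L^4_xL^\infty_z}\le C\|g\|_{H^1}$ if $g$ vanishes on the bottom.
\item[\textup{(iii)}] If $v\in V$ and $u=(v,w)$ with $w=w(v)$, then $\|w\|_{L^2_xL^\infty_z}\le C\|\nabla v\|_2$. If also $v\in H^2$, then
\[
\|w\|_{H^1}+\|\nH w\|_{L^2_xL^\infty_z}\le C\|v\|_{H^2},\qquad
\|(u\cdot\nabla)v\|_2+\|wu\|_2\le C\|v\|_{H^1}\|v\|_{H^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pass to $Q$ and apply the embedding $W^{1,1}(M)\subset L^2(M)$ to $\int|g|^2d\sigma$. For (ii), integrate $\sup_z|g|^4\le4\int|g|^3|\partial_zg|\,dz$ over $M$ and use $H^1\subset L^6$. The linear bounds in (iii) follow from the formula for $w(v)$. The same formula and (i) give $\|w\|_{L^4_xL^\infty_z}^2\le C\|v\|_{H^1}\|v\|_{H^2}$. The quadratic bounds then follow from (i) and from $\|(v\cdot\nH)v\|_2\le\|v\|_6\|\nabla v\|_3$.
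\end{proof}

\begin{lemma}\label{lem:nik}
Let $n\in\{2,3\}$, and let $G\in L^2(\R^n)$ satisfy $\|G(\cdot+y)-G\|_2^2\le N|y|$ for all $y\in\R^n$. Then
\[
\int_{\R^2}|\Xi|\,|G|^2\le CN\|\nabla\Xi\|_1\quad(n=2),\qquad
\int_{\R^3}|g|^2|G|^2\le CN\|\nabla g\|_2^2\quad(n=3),
\]
for all $\Xi\in W^{1,1}(\R^2)$ and $g\in H^1(\R^3)$.
\end{lemma}

\begin{proof}
Let $G_r(x)$ be the average of $G$ over the ball $B_r(x)$. Then $\|G-G_r\|_2^2\le Nr$, and
\[
\|G_r-G_{2r}\|_\infty^2\le Cr^{-2n}\int_{|y|<3r}\|G(\cdot+y)-G\|_2^2\,dy\le CNr^{1-n}.
\]
Since $G_r\to0$ uniformly as $r\to\infty$, summation over dyadic radii gives $\|G_r\|_\infty^2\le CNr^{1-n}$. For a set $E$ of finite positive measure, the choice $r=|E|^{1/n}$ yields
\[
\int_E|G|^2\le CN\bigl(r+|E|r^{1-n}\bigr)\le CN|E|^{1/n}.
\]
Apply this to the level sets of $|\Xi|$ and $|g|$ and integrate over the levels. It remains to use the Sobolev--Lorentz inequalities \cite{Pee,Alv}
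\[
\int_0^\infty\bigl|\{|\Xi|>\lambda\}\bigr|^{1/2}d\lambda\le C\|\nabla\Xi\|_1,\qquad
\int_0^\infty\bigl|\{|g|>\lambda\}\bigr|^{1/3}\lambda\,d\lambda\le C\|\nabla g\|_2^2 .\qedhere
\]
\end{proof}

\begin{theorem}[Kukavica and Ziane \cite{KZ}]\label{thm:KZ}
Let $t_0>0$, $v_0\in V$ and $F^0\in L^2(0,t_0;L^2(\Omega)^2)$. There is a unique
\[
v\in C([0,t_0];V)\cap L^2(0,t_0;H^2),\qquad\partial_tv\in L^2(0,t_0;L^2),
\]
with $v(0)=v_0$, such that $u=(v,w(v))$ satisfies, for almost every $t$,
\begin{equation}
(\partial_tv,\psi_H)+(\nabla v,\nabla\psi_H)+((u\cdot\nabla)v,\psi_H)=(F^0,\psi_H),\qquad\psi_H\in V .
\label{eq:pe}
\end{equation}
\end{theorem}

The same result is used for varying depth in \cite[Section~4]{WZ}. The time regularity follows from the spatial regularity, the equation and Lemma~\ref{lem:aniso}(iii).

\section{Auxiliary A Priori Estimates}
\label{app:aux}

A hydrostatic velocity need not belong to $\cV$, since its vertical component need not vanish on the wall. We correct it in the strip
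\[
S_\eps:=\{(x,z)\in\Omega:\operatorname{dist}(x,\partial M)<2\eps\}.
\]
Throughout this appendix, $\eps$ is smaller than a constant determined by $M$. Integration along the normals to $\partial M$, at fixed $\sigma$, gives
\begin{equation}
\|g\|_{L^2(S_\eps)}\le C\eps^{1/2}\|g\|_{H^1},\qquad
\|g\|_{L^2(S_\eps)}\le C\eps\|\nabla g\|_{L^2(S_\eps)}\ \text{ if }g|_{\Gamma_s}=0 .
\label{eq:strip}
\end{equation}

\begin{lemma}[The wall corrector]\label{lem:corr}
There is a linear map $v\mapsto v^a$, bounded on $L^2$ and on $V$ uniformly in $\eps$, such that $v^a=v$ outside $S_\eps$. If $v\in V\cap H^2$, then $u^a=(v^a,w^a):=(v^a,w(v^a))$ belongs to $\cV$, and
\begin{gather}
\|v-v^a\|_2\le C\eps\|v\|_{H^1},\qquad
\|v-v^a\|_{H^1}+\eps\|v^a\|_{H^2}+\eps\|\nabla w^a\|_2\le C\eps^{1/2}\|v\|_{H^2},\label{eq:corr}\\
\|\partial_z\hat u^a\|_{L^4_xL^2_z}^2\le C\|v\|_{H^1}\|v\|_{H^2}.\label{eq:corrz}
\end{gather}
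The first bound in \eqref{eq:corr} holds for all $v\in V$.
\end{lemma}

\begin{proof}
Define
\[
v^\flat:=\frac{3\rho}{2h}\int_{-h}^0v\,dz .
\]
The map $v\mapsto v^\flat$ is bounded on $L^2$, $V$ and $H^2$, and $v-v^\flat$ has zero vertical integral. For $v\in V$, the flux $q$ of $v^\flat$ is horizontally divergence-free on each layer. Hence $w(v^\flat)=\alpha\cdot v^\flat$, which vanishes on all of $\partial\Omega$.

Choose $\chi_\eps(x)\in[0,1]$ equal to $0$ within distance $\eps$ of $\partial M$ and equal to $1$ beyond distance $2\eps$, with $|\nabla^j\chi_\eps|\le C\eps^{-j}$ for $j=1,2$. Set
\[
v^a:=v^\flat+\chi_\eps(v-v^\flat).
\]
The vertical integral is unchanged, so $v^a\in V$. Near the wall $w^a=w(v^\flat)$. If $v\in H^2$, it follows that $w^a\in H_0^1(\Omega)$ and $u^a\in\cV$.

We have $v-v^a=(1-\chi_\eps)(v-v^\flat)$. The boundedness on $V$ and the bounds \eqref{eq:corr} follow by applying \eqref{eq:strip} to $v-v^\flat$ and to its gradient, together with Lemma~\ref{lem:aniso}(iii). Finally,
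\[
\partial_zv^a=\partial_zv^\flat+\chi_\eps\partial_z(v-v^\flat),\qquad\eps\,\partial_zw^a=-\eps\,\nH\cdot v^a .
\]
Lemma~\ref{lem:aniso}(i) and \eqref{eq:corr} give \eqref{eq:corrz}.
\end{proof}

\begin{proposition}[Comparison with a hydrostatic solution]\label{prop:comp}
Let $v$ solve \eqref{eq:pe} in the class of Theorem~\ref{thm:KZ}. Let $u^\eps$ be a strong solution with total force $F^\eps$. On their common interval of existence, $e:=u^\eps-u^a$ satisfies
\begin{equation}
\frac d{dt}\ns e^2+\nd e^2\le\Lambda\bigl(\ns e^2+\eps\bigr)+2(F^\eps-F^0,e_H),
\label{eq:comp}
\end{equation}
where
\[
\Lambda:=C\bigl[1+\|\partial_tv\|_2^2+(1+\|v\|_{H^1}^2)\|v\|_{H^2}^2\bigr]\in L^1_t .
\]
Moreover,
\[
\ns{e(0)}\le\|v^\eps(0)-v(0)\|_2+C\eps\bigl(\|v^\eps(0)\|_{H^1}+\|v(0)\|_{H^1}\bigr).
\]
\end{proposition}

\begin{proof}
The bound for $e(0)$ follows from \eqref{eq:corr} and Lemma~\ref{lem:aniso}(iii). If $\psi\in\cV$, then $\psi_3\in H^1_0(\Omega)$. Since $w^a=\nH\cdot\int_z^0v^a\,d\xi$,
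\begin{equation}
|\langle\partial_tw^a,\psi_3\rangle|\le C\|\partial_tv\|_2\|\nabla\psi_3\|_2 .
\label{eq:wt}
\end{equation}
Thus $u^a\in L^2_t\cV\cap H^1_t\cV'$, and the energy identity for $e$ is valid.

Define the residual
\[
\mathcal R(\psi):=\langle\partial_tu^a,\psi\rangle_\eps+a(u^a,\psi)+b(u^a,u^a,\psi)-(F^0,\psi_H).
\]
Subtracting \eqref{eq:pe}, we find
\begin{align*}
\mathcal R(\psi)={}&\bigl(\partial_t(v^a-v)+(u^a\cdot\nabla)v^a-(u\cdot\nabla)v,\ \psi_H\bigr)+\bigl(\nabla(v^a-v),\nabla\psi_H\bigr)\\
&+\eps^2\bigl[\langle\partial_tw^a,\psi_3\rangle+(\nabla w^a-w^au^a,\nabla\psi_3)\bigr].
\end{align*}
The integrand of the first term is supported in $S_\eps$, and $\|\psi_H\|_{L^2(S_\eps)}\le C\eps\nd\psi$ by \eqref{eq:strip}. Lemma~\ref{lem:aniso}(iii) and Lemma~\ref{lem:corr} give
\[
\|(u^a\cdot\nabla)v^a\|_2+\|(u\cdot\nabla)v\|_2+\|w^au^a\|_2\le C\eps^{-1/2}\|v\|_{H^1}\|v\|_{H^2}.
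\]
Using also \eqref{eq:corr}, \eqref{eq:wt} and $\eps\|\nabla\psi_3\|_2\le\nd\psi$, we obtain
\begin{equation}
|\mathcal R(\psi)|\le C\eps^{1/2}\bigl[\|\partial_tv\|_2+(1+\|v\|_{H^1})\|v\|_{H^2}\bigr]\nd\psi .
\label{eq:res}
\end{equation}

Since $b(u^\eps,e,e)=0$,
\[
\frac12\frac d{dt}\ns e^2+\nd e^2=-b(e,u^a,e)-\mathcal R(e)+(F^\eps-F^0,e_H).
\]
We split $b(e,u^a,e)$ into three terms and estimate them by Lemmas~\ref{lem:aniso} and~\ref{lem:corr}:
\begin{align*}
\Bigl|\int(e_H\cdot\nH)v^a\cdot e_H\Bigr|&\le\|\nabla v^a\|_2\|e_H\|_4^2\le C\|v\|_{H^1}\ns e^{1/2}\nd e^{3/2},\\
\Bigl|\int e_3\,\partial_z\hat u^a\cdot\hat e\Bigr|&\le\|e_3\|_{L^2_xL^\infty_z}\|\partial_z\hat u^a\|_{L^4_xL^2_z}\|\hat e\|_{L^4_xL^2_z}\\
&\le C\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}\ns e^{1/2}\nd e^{3/2},\\
\eps^2\Bigl|\int(e_H\cdot\nH w^a)\,e_3\Bigr|&\le\eps\|\nH w^a\|_{L^2_xL^\infty_z}\|\hat e\|_{L^4_xL^2_z}^2\le C\|v\|_{H^2}\ns e\nd e .
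\end{align*}
These bounds, \eqref{eq:res} and Young's inequality prove \eqref{eq:comp}.
\end{proof}

\end{document}
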